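\documentclass[11pt,reqno]{amsart}
\usepackage[text={155mm,245mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\fn}{\mathfrak n}
\newcommand{\one}{\mathbf 1}

\title[Cyclic resolutions of Gorenstein rings]{Cyclic $A_\infty$ resolutions and\\ a Serre inequality for Gorenstein rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

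\begin{abstract}
Let $Q$ be a noetherian local ring and let $R$ be a finite Gorenstein $Q$-algebra.
We prove that the minimal $Q$-free resolution of $R$ is a cyclic $A_\infty$ algebra.
This was known for quotients of odd projective dimension in characteristic zero; here both the projective dimension and the characteristic are arbitrary.
Moreover, when $R$ is a quotient of $Q$, the cyclic structure cuts out a smaller free resolution inside the bar resolution of every $R$-module, and this gives a Gorenstein analogue of Serre's bound on Poincar\'e series.
Finally, for $Q$ regular, we show that the bound is attained exactly by the almost Golod Gorenstein rings, and that all of these rings are Cohen Koszul.
Rings of low codimension and compressed rings are treated as examples.
\end{abstract}

\subjclass[2020]{13D02; 13H10; 16E45}
\keywords{Gorenstein ring, cyclic $A_\infty$ algebra, free resolution, Poincar\'e series}

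\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{Sect_Intro}

The minimal free resolution of a Gorenstein ring over a regular ring is self-dual, and it has a multiplication which is associative up to homotopy.
In codimension at most four these two structures can be made strictly compatible.
Much of what is known about Gorenstein ideals of small codimension, and about infinite resolutions over their quotient rings, rests on this fact; see, for example, \cite{Av98,BE,KM}.

In this paper we make the duality compatible with the multiplication and all of its higher homotopies, in every codimension and every characteristic.
This completes results of Briggs, Cameron, Letz and Pollitz \cite{BCLP}.
We begin with some background.

\subsection{Multiplicative structures on minimal resolutions}

Throughout, $(Q,\fn,k)$ is a commutative noetherian local ring.
A finite local homomorphism $Q\to R$ is called {\it Gorenstein of projective dimension $c$} if $\mathrm{pd}_QR=c$ and
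$$
\Ext^i_Q(R,Q)=0\quad\mbox{for } i\ne c,\qquad \Ext^c_Q(R,Q)\cong R\quad\mbox{as $R$-modules}.
$$
The main example is a Gorenstein ring $R=Q/I$ of codimension $c$, with $Q$ regular.
We write $A$ for the minimal $Q$-free resolution of $R$.

Suppose $R=Q/I$. In 1977 Buchsbaum and Eisenbud \cite{BE} showed that for $c=3$ the complex $A$ is a commutative DG algebra with Poincar\'e duality.
The case $c=4$ is due to Kustin and Miller \cite{KM} and, in characteristic two, to Kustin \cite{Ku87}; see also \cite{Ku19}.
For $c=5$ Srinivasan \cite{Sr} found an example in which $A$ has no DG algebra structure.
On the other hand, $A$ always carries an $A_\infty$ structure (Burke \cite{Burke}).
The $A_\infty$ counterpart of a Poincar\'e duality algebra is a {\it cyclic} $A_\infty$ algebra in the sense of Kontsevich \cite{Kontsevich}, that is, one with a perfect pairing for which every operation is invariant under rotation.

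\subsection{Cyclic $A_\infty$ structures}

Briggs, Cameron, Letz and Pollitz constructed a cyclic structure on $A$ when $R=Q/I$, the number $c$ is odd, and the rings contain a field of characteristic zero (\cite[Theorem 5.7]{BCLP}).
The general case was left open, and their main application to Gorenstein rings (\cite[Theorem 8.18]{BCLP}) inherits these restrictions.
The recent preprint \cite[\S5.4]{SHH} also uses such cyclic structures under additional hypotheses.
Our first theorem removes all the restrictions.

\begin{theorem}\label{main_cyclic}
Let $Q\to R$ be a finite Gorenstein homomorphism of projective dimension $c$.
Then the minimal resolution $A$ has a strictly unital, commutative $A_\infty$ structure which is cyclic of degree $c$, and for which $A\to R$ is a strict morphism.
Moreover, every element of odd degree has square zero.
\end{theorem}

In particular the residue characteristic may be two, and $Q$ need not contain a field.
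The theorem contains the associativity results quoted above:

\begin{corollary}\label{main_low}
Suppose $R=Q/I$ and $c\ge2$.
Then the operations of arity $n\ge 3$ in Theorem~\ref{main_cyclic} vanish for $n>(c+1)/2$.
Hence for $c\le4$ the complex $A$ is a commutative DG algebra with Poincar\'e duality.
\end{corollary}

Over a field of characteristic zero, cyclic models are usually obtained from the formal Darboux theorem of Kontsevich and Soibelman \cite{KS}, whose proof divides by integers.
We instead choose a contraction for which the ordinary transfer formulas are already cyclic.
That a contraction adapted to the pairing has this effect is known over fields (Kajiura \cite{Kajiura}).
The idea of improving a pairing by adjoining acyclic generators above the middle degree is due to Lambrechts and Stanley \cite{LS}; see also \cite{FKLS,Hajek}.
What we add is a construction of such a contraction over an arbitrary local ring.
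It uses a square-zero extension of a Tate resolution, and divided squares take the place of division by two.

\subsection{Serre's inequality for Gorenstein rings}

Let $R=Q/I$ and put $\beta_i=\rank A_i$.
For a finitely generated $R$-module $M$, write $P^R_M(t)=\sum_i\dim_k\Tor^R_i(M,k)\,t^i$.
Serre's inequality is the coefficientwise bound
$$
P^R_M(t)\preccurlyeq\frac{P^Q_M(t)}{1-\sum_{i\ge1}\beta_it^{i+1}} .
$$
It is realized by the bar resolution of Iyengar and Burke \cite{Burke,Iyengar}.
It is never attained by a Gorenstein quotient with $c\ge2$, because of the products in $\Tor^Q(R,k)$ which land in the top degree.
For such a quotient we set
\begin{equation}\label{denominator}
D_R(t):=1-\sum_{i=1}^{c-1}\beta_it^{i+1}+t^{c+2}.
\end{equation}

\begin{theorem}\label{main_resolution}
Let $Q\to R=Q/I$ be Gorenstein of projective dimension $c\ge2$.
Then there is a graded free $Q$-module $C$ with $\sum_i(\rank C_i)t^i=1/D_R(t)$, which has the following property.
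If $M$ is a finitely generated $R$-module with minimal $Q$-free resolution $G$, then $R\otimes_QC\otimes_QG$, with the differential \eqref{small_differential}, is an $R$-free resolution of $M$.
In particular,
\begin{equation}\label{bound}
P^R_M(t)\preccurlyeq\frac{P^Q_M(t)}{D_R(t)} .
\end{equation}
\end{theorem}

The module $C$ is dual to a quadratic algebra with one relation, and the construction follows Priddy \cite{Priddy}.
Resolutions of this form were built in \cite{BCLP} for $c\le3$ and for certain almost Golod rings.
Theorem~\ref{main_resolution} applies to every Gorenstein quotient, with no formality or Koszul hypothesis.

\subsection{Relations to almost Golod rings}

Following \cite{BCLP}, a Gorenstein local ring $R$ is {\it almost Golod} if $\bar R/\soc\bar R$ is Golod, where $\bar R$ is the quotient of $R$ by a maximal regular sequence which is part of a minimal generating set of the maximal ideal.
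These rings play for \eqref{bound} the role that Golod rings play for Serre's inequality.

\begin{theorem}\label{main_Golod}
Let $Q$ be regular of dimension $e$, and let $R=Q/I$ be Gorenstein of codimension $c\ge2$, with $I\subseteq\fn^2$.
Then the following are equivalent:
\begin{enumerate}
\item $P^R_k(t)=(1+t)^e/D_R(t)$;
\item the two sides of {\rm(1)} agree in degrees at most $c$;
\item equality holds in \eqref{bound} for some $M\ne0$;
\item the DG algebra $R\otimes^{\mathbf L}_Qk$ is formal, and $\Tor^Q_i(R,k)\cdot\Tor^Q_j(R,k)=0$ whenever $i,j>0$ and $i+j<c$;
\item $R$ is almost Golod.
\end{enumerate}
When they hold, the resolution of $k$ given by Theorem~\ref{main_resolution} is minimal.
\end{theorem}

The equivalence of (1) and (5) follows from the work of Levin and Avramov \cite{LA}, and is well known.
A characterization by the derived fibre $R\otimes^{\mathbf L}_Qk$ appears in \cite[Theorem 3.16]{BCLP}, where formality is obtained under additional hypotheses.

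In {\it loc.\ cit.} a ring is called {\it Cohen Koszul} if the derived fibre of each minimal Cohen presentation is formal with Koszul homology.
A stronger condition on the presentation, called {\it strictly Koszul}, underlies the resolutions constructed there.

\begin{corollary}\label{main_Koszul}
Every almost Golod Gorenstein ring of codimension at least two is Cohen Koszul, and its minimal Cohen presentations are strictly Koszul.
\end{corollary}

The paper is arranged as follows:
in \S\ref{Sect_Ainfty} we fix conventions on cyclic $A_\infty$ algebras and recall the bar resolution;
in \S\ref{Sect_splitting} we construct a DG algebra resolution with an isotropic splitting;
in \S\ref{Sect_transfer} we transfer its product to the minimal resolution;
in \S\ref{Sect_coalgebra} we study the module $C$;
in \S\ref{Sect_proofs} we prove the results stated above;
and in \S\ref{Sect_examples} we work out some examples.

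\section{Cyclic $A_\infty$ algebras and bar resolutions}\label{Sect_Ainfty}

Tensor products are taken over $Q$, and $(-)^*=\Hom_Q(-,Q)$.
Differentials have degree $-1$, and tensor products of maps are evaluated by the Koszul sign rule.

\subsection{$A_\infty$ algebras}

For a graded module $A$, let $sA$ be its suspension, so that $|sa|=|a|+1$.
Let $T^c(sA)=\bigoplus_{n\ge0}(sA)^{\otimes n}$ be the tensor coalgebra, with the deconcatenation coproduct $\triangle$.
We refer to pure tensors as {\it words}.

\begin{definition}[$A_\infty$ algebra]
An {\it $A_\infty$ structure} on a complex $(A,d)$ is a sequence of maps $b_n:(sA)^{\otimes n}\to sA$ of degree $-1$, for $n\ge1$, such that $b_1(sa)=-s(da)$ and the coderivation $b$ of $T^c(sA)$ with components $b_n$ satisfies $b^2=0$.
The product of $A$ is defined by $b_2(sa,sa')=(-1)^{|a|}s(aa')$.

The structure is {\it strictly unital} if a cycle $1\in A_0$ is a unit for the product, and $b_n$ vanishes on all words containing $\one:=s1$ when $n\ge3$.
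It is {\it commutative} if every $b_n$ vanishes on shuffle products of two nonempty words.
\end{definition}

A DG algebra is an $A_\infty$ algebra with $b_n=0$ for $n\ge3$.
It is graded commutative if and only if
\begin{equation}\label{commutative}
b_2(x,y)+(-1)^{|x||y|}b_2(y,x)=0 .
\end{equation}

\subsection{Invariant pairings}

A {\it pairing of degree $c$} on $A$ is a family of bilinear maps $\langle-,-\rangle:A_i\times A_{c-i}\to Q$ with $\langle a,a'\rangle=(-1)^{|a||a'|}\langle a',a\rangle$, extended by zero to all other degrees.
We put
$$\omega(sa,sa'):=(-1)^{|a|}\langle a,a'\rangle .$$
Then $\omega(y,x)=-(-1)^{|x||y|}\omega(x,y)$, and $\omega(x,y)=0$ unless $|x|+|y|=c+2$.

\begin{definition}[Cyclic $A_\infty$ algebra]
A pairing on an $A_\infty$ algebra $A$ is {\it invariant} if
\begin{equation}\label{invariant}
\omega\circ(b_n\otimes id+id\otimes b_n)=0\qquad\mbox{for all } n\ge1 .
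\end{equation}
We call $A$ {\it cyclic of degree $c$} if it is free of finite rank and is equipped with a perfect invariant pairing of degree $c$.
\end{definition}

By the antisymmetry of $\omega$, condition \eqref{invariant} is equivalent to
$$
\omega(b_n(x_0,\dots,x_{n-1}),x_n)=(-1)^{|x_0|(|x_1|+\cdots+|x_n|)}\,\omega(b_n(x_1,\dots,x_n),x_0),
$$
which is the usual definition written on the suspension.
We shall use a third form.
Let $\Omega_A:T^c(sA)\to Q$ be equal to $\omega$ on words of length two and to zero on all other words.
Then \eqref{invariant} says exactly that
\begin{equation}\label{cocycle}
\Omega_A\circ b=0 .
\end{equation}

If $F$ is a graded commutative DG algebra and $\varepsilon:F_c\to Q$ satisfies $\varepsilon d=0$, then $\langle a,a'\rangle=\varepsilon(aa')$ is invariant.
Indeed, \eqref{invariant} follows for $n=1$ from the Leibniz rule, and for $n=2$ from associativity.

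\subsection{The bar resolution}

Let $R=Q/I$, and let $A\to R$ be a free resolution with $A_0=Q$ and with a strictly unital $A_\infty$ structure.
Put $\bar A=A_{\ge1}$ and $B=T^c(s\bar A)$.
Composing the $b_n$ with the projection $sA\to s\bar A$, we obtain the components of a coderivation $\bar b$ of $B$.

\begin{theorem}[Iyengar; Burke]\label{Thm_bar}
Let $G$ be a $Q$-free resolution of an $R$-module $M$.
Then $G$ has a strictly unital $A_\infty$ module structure over $A$.
If $b^G:B\otimes G\to G$ is its structure map, which has degree $-1$ and equals the differential of $G$ on the empty word, then $R\otimes B\otimes G$ with
\begin{equation}\label{bar_differential}
\partial(r\otimes u\otimes g)=r\otimes\bar b(u)\otimes g+\sum(-1)^{|u'|}\,r\otimes u'\otimes b^G(u''\otimes g),
\qquad \triangle u=\sum u'\otimes u'',
\end{equation}
is an $R$-free resolution of $M$.
\end{theorem}

\begin{proof}
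See Burke \cite[\S3]{Burke}, and also \cite[\S\S5--6]{BCLP}. The DG case is in \cite{Iyengar}.
\end{proof}

\section{Isotropic splittings of DG algebra resolutions}\label{Sect_splitting}

In this section and the next, $Q\to R$ is a finite Gorenstein homomorphism of projective dimension $c$.

\subsection{Oriented models}

\begin{definition}
An {\it oriented model} of $R$ consists of a non-negatively graded, graded commutative DG $Q$-algebra $F$, a quasi-isomorphism of DG algebras $F\to R$, and a linear map $\varepsilon:F_c\to Q$, such that
\begin{enumerate}
\item[$(i)$] each $F_i$ is free of finite rank;
\item[$(ii)$] $a^2=0$ if $|a|$ is odd, and $a^2\in2F$ if $|a|$ is even and positive;
\item[$(iii)$] $\varepsilon d=0$, and the class of $\varepsilon$ generates the $R$-module $\Ext^c_Q(R,Q)$.
\end{enumerate}
We equip $F$ with the pairing $\langle a,a'\rangle=\varepsilon(aa')$, and call the model {\it ample} if in addition
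\begin{enumerate}
\item[$(iv)$] the map $F_{c-i}\to F_i^*$, $y\mapsto\langle y,-\rangle$, is surjective for $0\le i\le c/2-1$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{ample}
There is an ample oriented model $F$ of $R$. If $R=Q/I$, one can take $F_0=Q$.
\end{lemma}

\begin{proof}
Choose a commutative $Q$-algebra $E_0$, free of finite rank, which maps onto $R$.
For example, adjoin to $Q$ one variable for each generator of $R$, and divide by a monic polynomial which that generator satisfies.
If $R=Q/I$, take $E_0=Q$.
Following Tate \cite{Tate}, adjoin finitely many exterior or divided power variables in each positive degree to get a DG algebra resolution $E\to R$.
It satisfies $(i)$ and $(ii)$, since $a^2=2a^{(2)}$ in even positive degrees.
Choose $\varepsilon:E_c\to Q$ as in $(iii)$.

Let $Y$ be the graded module with $Y_{c-i}=E_i^*$ for $0\le i\le c/2-1$, and zero in the other degrees.
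Let $W=Y\oplus dY$ be the complex in which $d$ maps $Y$ isomorphically onto a shifted copy $dY$.
Then $N=E\otimes W$ is a contractible DG $E$-module.
Define
$$F:=E\oplus N,\qquad N\cdot N=0 .$$
This is a graded commutative DG algebra, and the inclusion $E\to F$ and the projection $F\to E$ are quasi-isomorphisms.
For $a\in E$ and $n\in N$ of the same degree, $(a+n)^2$ equals $a^2$ in odd degrees and $a^2+2an$ in even degrees.
So $(i)$ and $(ii)$ hold for $F$.
The complex $W$ lies in degrees at least $c/2$, and it is zero if $c\le1$.
Hence $F_0=E_0$, and $F_i=E_i$ for $i<c/2$.

Since $d(a\otimes y)=da\otimes y+(-1)^{|a|}a\otimes dy$, we have $N=(E\otimes Y)\oplus d(E\otimes Y)$ as graded modules, and the second summand is $dN$.
Extend $\varepsilon$ to $N_c$ by zero on $dN$ and by
$$\varepsilon(a\otimes y):=y(a)\qquad\mbox{for } a\in E_i,\ y\in Y_{c-i}.$$
Then $\varepsilon d=0$ on $F$, and $(iii)$ holds because $\varepsilon$ is unchanged on $E$.
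Finally, $\langle a,1\otimes y\rangle=y(a)$ for $a\in F_i=E_i$ and $i\le c/2-1$, which gives $(iv)$.
\end{proof}

Choose the minimal resolution $A\to R$ so that a basis element $1\in A_0$ maps to the unit of $R$.
Lift the identity of $R$ to a homotopy equivalence $\iota:A\to F$ with $\iota(1)=1$.

\begin{lemma}\label{perfect}
The pairing $\langle\iota(-),\iota(-)\rangle$ on $A$ is perfect.
\end{lemma}

\begin{proof}
Let $F^\vee$ be the shifted dual complex, with $F^\vee_i=F_{c-i}^*$, and define $A^\vee$ in the same way.
The pairing gives a chain map $F\to F^\vee$.
The homology $H_i(F^\vee)=\Ext_Q^{c-i}(R,Q)$ vanishes for $i\ne0$, and on $H_0$ the map is $r\mapsto r[\varepsilon]$.
By $(iii)$ it is a quasi-isomorphism.
Thus $A\to F\to F^\vee\to A^\vee$ is a quasi-isomorphism between bounded minimal complexes of finite free modules, and so it is an isomorphism.
\end{proof}

In particular $\iota$ is injective, and we regard $A$ as a subcomplex of $F$.

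\subsection{The splitting}

The next statement is the key step.

\begin{proposition}\label{splitting}
Let $F$ be an ample oriented model. Then there is a graded submodule $L\subseteq F$, on which $d$ is injective, such that
\begin{equation}\label{Hodge}
F=A\oplus L\oplus dL,\qquad \langle L,A\rangle=0,\qquad\langle L,L\rangle=0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $K$ be the orthogonal complement of $A$.
It is a subcomplex, and $F=A\oplus K$ by Lemma~\ref{perfect}.
So $K$ is an acyclic, bounded below complex of finite free modules, and it splits as $K=L\oplus Z$, where $Z=dK$ and $d:L\to Z$ is bijective.
Note that $L_0=0$, and that $\langle Z,Z\rangle=0$ since a product of two boundaries is a boundary.
We may replace $L_j$ by $\{x-\alpha(x):x\in L_j\}$, for any linear map $\alpha:L_j\to Z_j$, without changing these properties.
It remains to arrange that $\langle L,L\rangle=0$.

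Let $i+j=c$ with $1\le i\le c/2$. We claim that
\begin{equation}\label{onto}
Z_j\longrightarrow L_i^*,\qquad z\longmapsto\langle z,-\rangle,
\end{equation}
is surjective. Let $\lambda\in L_i^*$.
Since $d$ maps $L_i$ isomorphically onto a direct summand of $F_{i-1}$, there is $\mu\in F_{i-1}^*$ with $\mu(dx)=\lambda(x)$ for $x\in L_i$.
As $i-1\le c/2-1$, condition $(iv)$ gives $y\in F_{j+1}$ with $\mu=\langle y,-\rangle$.
Replacing $y$ by its component in $K$ does not change $\langle y,dx\rangle$.
Then $dy\in Z_j$, and
$$\langle dy,x\rangle=(-1)^{j}\langle y,dx\rangle=(-1)^j\lambda(x),$$
which proves the claim.

If $i<c/2$, use \eqref{onto} and the freeness of $L_j$ to choose $\alpha:L_j\to Z_j$ with $\langle\alpha(x),x'\rangle=\langle x,x'\rangle$ for all $x\in L_j$ and $x'\in L_i$.
The modified $L_j$ is orthogonal to $L_i$, and $L_i$ itself is not changed.

If $i=j=c/2$, consider the matrix of the pairing in a basis of $L_i$.
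By $(ii)$ it is alternating for odd $i$, and symmetric with diagonal entries in $2Q$ for even $i$.
In both cases there is a bilinear form $\theta$ on $L_i$, with upper triangular matrix, such that
$$\langle x,x'\rangle=\theta(x,x')+(-1)^i\theta(x',x).$$
Use \eqref{onto} to choose $\alpha:L_i\to Z_i$ with $\langle\alpha(x),x'\rangle=\theta(x,x')$.
Since $\langle Z,Z\rangle=0$,
$$
\langle x-\alpha(x),x'-\alpha(x')\rangle=\langle x,x'\rangle-\theta(x,x')-(-1)^i\theta(x',x)=0 .
$$
These modifications concern disjoint pairs of degrees $\{i,c-i\}$, so they can all be made at once.
\end{proof}

\section{Cyclic structure on the minimal resolution}\label{Sect_transfer}

Fix a splitting \eqref{Hodge}, and write $b^F_1,b^F_2$ for the operations of $F$.
Let $\pi:sF\to sA$ be the projection.
Define $h:sF\to sF$ to be zero on $sA\oplus sL$, and by $h(b^F_1x)=x$ for $x\in sL$.
Then
\begin{equation}\label{side}
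b_1^Fh+hb_1^F=id-\iota\pi,\qquad \mathrm{Im}(h)\subseteq sL,\qquad h(sA\oplus sL)=0,\qquad\pi(sL)=0 .
\end{equation}
Put $f_1=\iota$ and $b_1=b_1^F|_{sA}$, and for $n\ge2$ define recursively
\begin{equation}\label{transfer}
p_n:=\sum_{i=1}^{n-1}b_2^F\circ(f_i\otimes f_{n-i}),\qquad f_n:=-h\,p_n,\qquad b_n:=\pi\,p_n .
\end{equation}

\begin{theorem}[Homotopy transfer]\label{Thm_HTT}
The maps $b_n$ form an $A_\infty$ structure on $A$, and the coalgebra map $f:T^c(sA)\to T^c(sF)$ with components $f_n$ satisfies $fb=b^Ff$.
\end{theorem}

\begin{proof}
See Gugenheim--Lambe--Stasheff \cite{GLS} or Markl \cite{Markl}. The formulas have integer coefficients and hold over any commutative ring.
\end{proof}

The properties that we need can be read from \eqref{transfer}.
Part (1) below is the argument of \cite{Kajiura}, and part (3) is known from \cite{CG}.
We include the proofs, since $Q$ is not a field of characteristic zero.

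\begin{proposition}\label{properties}
For the structure \eqref{transfer}:
\begin{enumerate}
\item the pairing on $A$ is invariant;
\item $A$ is strictly unital, and $f_n$ vanishes on words containing $\one$ for $n\ge2$;
\item $A$ is commutative, and $a^2=0$ for all $a\in A$ of odd degree.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) On words of length $n$ we have $\Omega_Ff=\sum_{i=1}^{n-1}\omega\circ(f_i\otimes f_{n-i})$.
For $n=2$ this is $\Omega_A$.
For $n\ge3$, in each summand one of the two maps takes values in $sL$ and the other in $sA$ or $sL$, so the summand vanishes by \eqref{Hodge}.
Hence $\Omega_Ff=\Omega_A$, and
$$\Omega_A\,b=\Omega_F\,fb=\Omega_F\,b^Ff=0 .$$
This is \eqref{cocycle}.

(2) For $x\in sA$ we have $p_2(\one,x)=x$ and $p_2(x,\one)=(-1)^{|x|-1}x$.
So $1$ is a unit for the product, and $f_2$ vanishes on these words.
Let $n\ge3$, and consider a word of length $n$ containing $\one$.
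By induction, the only summands of $p_n$ which can be nonzero on it are $b_2^F(\one,f_{n-1}(\cdots))$ and $b_2^F(f_{n-1}(\cdots),\one)$.
Each equals $\pm f_{n-1}(\cdots)$ and lies in $sL$, which is killed by $h$ and by $\pi$.

(3) Let $\hat f=\sum_nf_n$, extended by zero on the empty word, and let $p=\sum_np_n=b_2^F(\hat f\otimes\hat f)\triangle$.
We show by induction on the total length that $p(u*v)=0$, where $u*v$ is the shuffle product of two nonempty words.
The coproduct is multiplicative for $*$.
By induction, $\hat f$ kills all shorter shuffle products of nonempty words.
So the only terms of $\triangle(u*v)$ which contribute are $u\otimes v$ and $(-1)^{|u||v|}v\otimes u$, and their contributions cancel by \eqref{commutative}.
Finally, the square in $A$ of an element of odd degree is the projection of its square in $F$, which is zero.
\end{proof}

\section{The coalgebra of a Gorenstein quotient}\label{Sect_coalgebra}

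From now on $R=Q/I$ and $c\ge2$, and $A$ has the structure of \S\ref{Sect_transfer}.
Since $A_0=Q$ and the pairing is perfect, $A_c$ has a basis element $\sigma$ with $\langle1,\sigma\rangle=1$.
Put
$$\tau:=s\sigma,\qquad V:=s(A_1\oplus\cdots\oplus A_{c-1}),\qquad\mbox{so that}\quad sA=Q\one\oplus V\oplus Q\tau .$$
The module $V$ lies in degrees $2,\dots,c$, and $|\tau|=c+1$.
The form $\omega$ is perfect on $V$, and $V$ is orthogonal to $\one$ and $\tau$.

\subsection{The operations}

Let $\delta_n:V^{\otimes n}\to V$ be the component of $b_n$ along $V$, and let $\delta$ be the coderivation of $T^c(V)$ with components $\delta_n$.

\begin{lemma}\label{shape}
The operations have the following form.
\begin{enumerate}
\item For $x_1,\dots,x_n\in V$, the coefficient of $\tau$ in $b_n(x_1,\dots,x_n)$ is $\omega(x_1,x_2)$ if $n=2$, and is zero otherwise.
\item For $n\ge2$, the map $b_n$ vanishes on every word of $B$ which contains $\tau$.
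\item $\omega\circ(\delta_n\otimes id+id\otimes\delta_n)=0$ on $V^{\otimes(n+1)}$, and $\delta_n=0$ for $n>(c+1)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The coefficient of $\tau$ in $y\in sA$ is $\omega(\one,y)$. By \eqref{invariant},
$$\omega(\one,b_n(x_1,\dots,x_n))=\omega(b_n(\one,x_1,\dots,x_{n-1}),x_n),$$
and the claim follows from strict unitality.

(2) The value would have degree at least $(c+1)+2-1=c+2$, and $sA$ vanishes in these degrees.

(3) The identity is \eqref{invariant}, since $\one$ and $\tau$ are orthogonal to $V$.
If $\omega(\delta_n(x_1,\dots,x_n),x_0)\ne0$, then $|x_0|+\cdots+|x_n|=c+3$.
Each letter has degree at least two, so $2(n+1)\le c+3$.
As $\omega$ is perfect on $V$, this gives the last assertion.
\end{proof}

Let $\kappa$ be the coderivation of $B=T^c(V\oplus Q\tau)$ whose only nonzero component is
$$V\otimes V\longrightarrow Q\tau,\qquad x\otimes y\longmapsto\omega(x,y)\tau .$$
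It has degree $-1$ and square zero.
Grade $B=\bigoplus_{j\ge0}B^j$ by the number $j$ of letters $\tau$, so that $B^0=T^c(V)$.
By Lemma~\ref{shape},
\begin{equation}\label{decomposition}
\bar b=\delta+\kappa\ \mbox{ on } B^0,\qquad \kappa(B^j)\subseteq B^{j+1},\qquad(\bar b-\kappa)(B^j)\subseteq\bigoplus_{i\le j}B^i .
\end{equation}

\subsection{The subcoalgebra $C$}

Let $\gamma_i=id^{\otimes(i-1)}\otimes\omega\otimes id^{\otimes(n-i-1)}$ be the contraction of the $i$-th and $(i+1)$-st letters in $V^{\otimes n}$. Define
$$
C:=\mathrm{Ker}\{\kappa:B^0\to B^1\}=\bigoplus_{n\ge0}C^{(n)},\qquad C^{(n)}=\bigcap_{i=1}^{n-1}\mathrm{Ker}(\gamma_i)\subseteq V^{\otimes n}.
$$
Since $V$ is free, we have
\begin{equation}\label{comodule}
C^{(n)}\subseteq C^{(i)}\otimes V^{\otimes(n-i)}\qquad\mbox{for } 0\le i\le n .
\end{equation}

The next proposition says that the quadratic algebra dual to $C$, which has a single relation, is Koszul.
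Over a field this is classical (see, for example, \cite{Zhang}), and the usual leading word argument works over $Q$.

\begin{proposition}\label{Koszul}
The module $C$ is a graded free direct summand of $B$, the complex $(B/C,\kappa)$ is contractible, and $\sum_i(\rank C_i)t^i=1/D_R(t)$.
\end{proposition}

\begin{proof}
Let $x_1$ be a basis element of $sA_1$. We have $\omega(x_1,x_1)=0$.
For $c>2$ this holds for degree reasons, and for $c=2$ it holds because elements of odd degree in $F$ have square zero.
Since $\omega$ is perfect, $x_1$ extends to a homogeneous basis $x_1,\dots,x_m$ of $V$ with
$$\omega(x_1,x_2)=1,\qquad\omega(x_1,x_a)=0\quad\mbox{for } a\ne2 .$$
The words in $x_1,\dots,x_m,\tau$ form a basis of $B$.
The {\it expansion} of such a word is obtained by replacing each $\tau$ with $x_1x_2$.
The map $\kappa$ preserves the length of the expansion, so $(B,\kappa)$ is a direct sum of finite complexes $B^0\to B^1\to\cdots$ of finite free modules, one for each length.

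Fix a length and order the expansions lexicographically, with $x_1$ the smallest letter.
A term of $\kappa$ replaces two adjacent letters $x_ax_b$ by $\omega(x_a,x_b)\tau$.
If $a=1$, then $b=2$ and the expansion is unchanged.
If $a\ne1$, the expansion decreases.
So this order filters the complex.

Consider the graded piece belonging to an expansion $w$.
The occurrences of $x_1x_2$ in $w$ are pairwise disjoint.
The piece has one basis element for each subset of these occurrences, and its differential adds one occurrence with coefficient $\pm1$.
If $x_1x_2$ occurs in $w$, the piece is the cone of an isomorphism, and so is acyclic.
Otherwise it is a single copy of $Q$ lying in $B^0$.
It follows that each of our finite complexes is exact at $B^j$ for all $j>0$.
Such a complex of free modules splits, which proves the first two assertions.

Finally, $\kappa$ preserves the sum of the degree and of $j$, and for this grading $\tau$ has degree $c+2$.
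Taking Euler characteristics gives
$$
\sum_i(\rank C_i)t^i=\sum_{n\ge0}\Big(\sum_{i=1}^{c-1}\beta_it^{i+1}-t^{c+2}\Big)^n=\frac1{D_R(t)} .\qedhere
$$
\end{proof}

The following lemma is where cyclicity is essential.
The cancellation in its proof is the one which makes the double bracket on the cobar construction of a cyclic $A_\infty$ coalgebra commute with the differential (\cite[\S4.2]{CEEY}).

\begin{lemma}\label{stable}
We have $\bar b=\delta$ on $C$, and $\delta(C)\subseteq C$.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{decomposition}.
For the second, expand $\gamma_i\circ\delta$.
If the output of $\delta_n$ is neither the $i$-th nor the $(i+1)$-st letter, then the contraction is applied to two adjacent letters of the original word.
Such a term factors through some $\gamma_j$, and so it vanishes on $C$.
For each $n$, the remaining two terms add up to
$$id^{\otimes(i-1)}\otimes\big(\omega\circ(\delta_n\otimes id+id\otimes\delta_n)\big)\otimes id^{\otimes\bullet},$$
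which is zero by Lemma~\ref{shape}(3).
\end{proof}

\begin{remark}
Dually, $\delta$ is a derivation of the free algebra on $V^*$ which annihilates the quadratic element $\omega$.
It is thus a symplectic derivation in the sense of Kontsevich \cite{Kontsevich}, and Lemma~\ref{stable} says that it descends to the quotient by $\omega$.
\end{remark}

\section{Proof of main theorems}\label{Sect_proofs}

\subsection{Proof of Theorem \ref{main_cyclic} and Corollary \ref{main_low}}

\begin{proof}[Proof of Theorem~\ref{main_cyclic}]
Take an ample oriented model (Lemma~\ref{ample}) and a splitting as in Proposition~\ref{splitting}, and give $A$ the structure \eqref{transfer}.
The pairing is perfect by Lemma~\ref{perfect}.
By Proposition~\ref{properties} it is invariant, and $A$ is strictly unital and commutative, with zero squares in odd degrees.
The composite of $f$ with $F\to R$ is an $A_\infty$ morphism extending the augmentation of $A$.
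Its higher components vanish because $R$ is concentrated in degree zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main_low}]
Let $n\ge3$.
The map $b_n$ vanishes on words containing $\one$ or $\tau$.
On $V^{\otimes n}$ it has no component along $\one$ for degree reasons, and none along $\tau$ by Lemma~\ref{shape}(1).
So it is given by $\delta_n$, and Lemma~\ref{shape}(3) applies.
For $c\le4$ all $b_n$ with $n\ge3$ vanish, and $A$ is a DG algebra.
By Lemma~\ref{shape}(1), the products $A_i\times A_{c-i}\to A_c$ are given by the perfect pairing.
\end{proof}

\subsection{Proof of Theorem \ref{main_resolution}}

\begin{proof}
The ranks of $C$ were found in Proposition~\ref{Koszul}, which also shows that $R\otimes C\otimes G$ is a free direct summand of the graded module $R\otimes B\otimes G$.
By Lemma~\ref{stable} and \eqref{comodule} it is a subcomplex of the bar resolution \eqref{bar_differential}, with differential
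\begin{equation}\label{small_differential}
\partial(r\otimes u\otimes g)=r\otimes\delta(u)\otimes g+\sum(-1)^{|u'|}\,r\otimes u'\otimes b^G(u''\otimes g).
\end{equation}
By Theorem~\ref{Thm_bar}, it suffices to show that the quotient $R\otimes(B/C)\otimes G$ is acyclic.

Give a tensor of total degree $m$ with $j$ letters $\tau$ the {\it height} $m+j$.
The map $\kappa$ preserves the height.
By \eqref{decomposition}, and because the terms involving $b^G$ add no letters to the word, every other term of $\partial$ lowers the height.
So the height filters the quotient complex, and the filtration is finite in each degree.
The associated graded complex is $R\otimes(B/C,\kappa)\otimes G$, which is contractible by Proposition~\ref{Koszul}.
Hence the quotient is acyclic.
The inequality \eqref{bound} follows by comparing ranks with those of the minimal resolution.
\end{proof}

\begin{remark}
If $\mathrm{pd}_QM$ is finite, then $b^G$ vanishes on all long words for degree reasons.
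So \eqref{small_differential} is determined by finitely many matrices over $Q$.
\end{remark}

\subsection{Proof of Theorem \ref{main_Golod}}

In this subsection $Q$ is regular of dimension $e$ and $I\subseteq\fn^2$.
The DG algebra $F\otimes k$ represents $R\otimes_Q^{\mathbf L}k$.
We need two known results.

\begin{theorem}[Avramov]\label{Thm_Av}
One has $P^R_k(t)=(1+t)^e\sum_i\dim_k\Tor_i^{F\otimes k}(k,k)\,t^i$.
\end{theorem}

\begin{proof}
See \cite[\S6]{Av81} and \cite[\S7.2]{Av98}.
\end{proof}

\begin{theorem}[Levin--Avramov]\label{Thm_LA}
If $R$ is artinian Gorenstein and $e\ge2$, then $S=R/\soc R$ satisfies
$$
\frac1{P^S_k(t)}=\frac1{P^R_k(t)}-t^2,\qquad P^Q_S(t)=P^Q_R(t)+t(1+t)^e-t^e-t^{e+1}.
$$
\end{theorem}

\begin{proof}
See \cite[Theorems 1 and 2]{LA}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_Golod}]
By Proposition~\ref{properties}(2), $f\otimes k$ is a strictly unital quasi-isomorphism from $A\otimes k$ to the connected DG algebra $F\otimes k$.
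So $(B\otimes k,\bar b)$ computes $\Tor^{F\otimes k}(k,k)$.
The filtration by height shows, as above, that $C\otimes k\to B\otimes k$ is a quasi-isomorphism.
Theorem~\ref{Thm_Av} therefore gives
\begin{equation}\label{Pk}
P^R_k(t)=(1+t)^e\sum_i\dim_kH_i(C\otimes k,\delta)\,t^i .
\end{equation}
We compare (1)--(4) with the condition
$$(*)\qquad \delta_n\otimes k=0\quad\mbox{for all } n .$$
Since $\omega$ only pairs letters of total degree $c+2$, the module $C$ contains every word in $V$ of degree at most $c+1$.
Each $\delta_n$ takes values in degrees at most $c$.
Thus, if $(*)$ fails, then $C\otimes k$ has a nonzero boundary in some degree at most $c$.

By \eqref{Pk} and Proposition~\ref{Koszul}, $(*)$ implies (1).
Clearly (1) implies (2), and (1) implies (3) with $M=k$.
If (2) holds, then by \eqref{Pk} the complex $C\otimes k$ has no nonzero boundaries in degrees at most $c$, and so $(*)$ holds.

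Suppose (3) holds. Then the resolution $R\otimes C\otimes G$ is minimal.
On a nonempty word, $b^G$ raises the degree in $G$.
So the component of \eqref{small_differential} from $R\otimes C\otimes G_0$ to itself is $id\otimes\delta\otimes id$.
Since $G_0\ne0$, the map $\delta$ vanishes on $C\otimes k$, and $(*)$ holds.

Let $T=\Tor^Q(R,k)=A\otimes k$.
If $(*)$ holds, then by Lemma~\ref{shape} the only nonzero operation on $T$ is its product, and the products of elements of positive degree lie in $T_c$.
Then $f\otimes k$ is an $A_\infty$ quasi-isomorphism from the graded algebra $T$ to $F\otimes k$, which proves (4).
Conversely, suppose (4) holds.
Formality gives $\Tor^{F\otimes k}(k,k)\cong\Tor^T(k,k)$.
By the condition on products, the bar construction of $T$ is $(B\otimes k,\kappa)$, whose homology is $C\otimes k$.
Theorem~\ref{Thm_Av} now gives (1).
So (1)--(4) are equivalent.

For (5), we pass from $R$ to $\bar R$.
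This does not change the numbers $\beta_i$, and it divides both sides of (1) by $(1+t)^{e-c}$ (see \cite[\S3.3]{Av98}).
So we may assume that $R$ is artinian and $e=c$.
By definition, $S=R/\soc R$ is Golod when $(1+t)^e/P^S_k(t)=1-t(P^Q_S(t)-1)$.
By Theorem~\ref{Thm_LA}, this equation reads
$$
\frac{(1+t)^e}{P^R_k(t)}-t^2(1+t)^e=D_R(t)-t^2(1+t)^e,
$$
which is (1).

Finally, under (1) the resolution of $k$ in Theorem~\ref{main_resolution} has the same ranks as the minimal one, and so it is minimal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main_Koszul}]
Apply Theorem~\ref{main_Golod} to a minimal Cohen presentation $Q\to\widehat R$.
The derived fibre is formal by (4).
Give $T$ the weight grading in which $T_1,\dots,T_{c-1}$ have weight one and $T_c$ has weight two.
The homology of its bar construction is $C\otimes k$, on which weight and word length agree.
So $T$ is Koszul.

For the second assertion, \cite[Theorem 8.18]{BCLP} states that the presentation of an almost Golod Gorenstein ring is strictly Koszul whenever $A$ admits a cyclic $A_\infty$ structure, regardless of the codimension and the characteristic.
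Theorem~\ref{main_cyclic} provides this structure.
\end{proof}

\section{Examples: low codimension and compressed rings}\label{Sect_examples}

In this section $Q$ is regular and $I\subseteq\fn^2$.
By Lemma~\ref{shape}, the map $\delta_n$ is equivalent to the cyclically invariant form $\omega(\delta_n(x_1,\dots,x_n),x_0)$ on words of total degree $c+3$.
For small $c$ there are few such words.

\subsection{Codimension two and three}

For $c=2$ the ring $R$ is a complete intersection, $V$ has rank two and lies in degree two, and $\delta=0$.
The form $\omega$ is alternating, so $C$ consists of the symmetric tensors.
It is the free divided power module on $V$, and $D_R(t)=(1-t^2)^2$.
Theorem~\ref{main_resolution} gives the resolution of Shamash and Eisenbud \cite{Eisenbud,Shamash}.

For $c=3$ we have $\beta_1=\beta_2=\beta$ and $D_R(t)=1-\beta t^2-\beta t^3+t^5$.
Apart from $\delta_1$, the only operation on $V$ is the product $A_1\times A_1\to A_2$.
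By \cite{BE} it vanishes modulo $\fn$ unless $R$ is a complete intersection.
So Theorem~\ref{main_Golod} recovers the known Poincar\'e series of these rings.

\subsection{Codimension four and five}

For $c=4$, a word of degree seven and length at least three has letters of degrees $2,2,3$.
Hence $\delta_2$ is determined by the product $A_1\times A_1\to A_2$, and $R$ is almost Golod if and only if $\Tor_1^Q(R,k)^2=0$.

For instance, let
$$R=k[\![x_1,\dots,x_4]\!]/(x_ix_j,\ x_i^2-x_j^2:\ i\ne j).$$
Its Betti numbers over the power series ring are $1,9,16,9,1$.
The ideal is generated by quadrics and has linear first syzygies, so $\Tor_1^Q(R,k)^2=0$ for degree reasons.
We find
$$D_R(t)=1-9t^2-16t^3-9t^4+t^6=(1+t)^4(1-4t+t^2),$$
and so $P^R_k(t)=1/(1-4t+t^2)$.
The denominator in Serre's inequality is $1-9t^2-16t^3-9t^4-t^5$.

For $c=5$ the only higher operation is $\delta_3$.
It amounts to a single cyclically invariant form in four arguments on $A_1$.
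The example of Srinivasan \cite{Sr} shows that this form cannot always be chosen to be zero.
So in Corollary~\ref{main_low} the restriction $c\le4$ is necessary.

\subsection{Compressed rings}

An artinian Gorenstein ring is {\it compressed} if it has the largest possible length for its embedding dimension and socle degree; generic graded Gorenstein algebras have this property.
Rossi and \c Sega \cite{RS} proved that such a ring satisfies condition (1) of Theorem~\ref{main_Golod} if its embedding dimension is at least two and its socle degree is $2$ or at least $4$.
Thus \eqref{bound} is sharp in every codimension $c\ge2$.
Combining their result with Theorem~\ref{main_Golod} and Corollary~\ref{main_Koszul}, we obtain the following statement, which in \cite{BCLP} required odd embedding dimension and characteristic zero.

\begin{corollary}
Let $R$ be a compressed artinian Gorenstein local ring of embedding dimension at least two, whose socle degree is $2$ or at least $4$.
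Then every minimal Cohen presentation $Q\to R$ is strictly Koszul.
If $G$ is the Koszul complex on a minimal generating set of $\fn$, then $R\otimes C\otimes G$ with the differential \eqref{small_differential} is the minimal free resolution of $k$.
\end{corollary}

\end{document}
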